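\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Nash}{\mathrm{Nash}}
\newcommand{\NNash}{\widetilde{\mathrm{Nash}}}
\newcommand{\Pol}{\mathrm{Pol}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\jet}{jet}

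\begin{document}

\title{Iterated higher Nash blowups and toric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that higher Nash blowups of large order do not resolve
singularities in characteristic zero, even when they are iterated and
combined with normalizations. There are counterexamples in every
dimension at least two. For all $n\ge8$, the $A_6$-surface is an open
subset of its own normalized $n$-th Nash blowup, so Spivakovsky's
theorem on surfaces does not extend to these orders. For all $n\ge857$,
a fixed non-normal toric surface is an open subset both of its own
$n$-th Nash blowup and of that of its normalization. We also determine
which essential divisors over a normal toric surface appear on the
normalized $n$-th Nash blowup, and we give a normal surface whose
essential divisor appears for no $n$.
\end{abstract}

\maketitle

\section{Introduction}

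Higher Nash blowups were defined by Yasuda \cite{Yas07}; see also
\cite{OZ91}. For a variety $X$ in characteristic zero and a positive
integer $n$, the $n$-th Nash blowup $\Nash_n(X)\to X$ is the projective
birational morphism which parametrizes the $n$-th infinitesimal
neighborhoods of smooth points together with their limits. We call $n$
its \emph{order}, and we write $\NNash_n(X)$ for the normalization of
$\Nash_n(X)$. Order one gives the classical Nash blowup.

Yasuda asked whether varieties can be desingularized by higher Nash
blowups. His Conjecture 0.2 in \cite{Yas07} implies that $\Nash_n(X)$ is
smooth for $n\gg0$, and he proved this for curves. One blowup is not
enough for surfaces: Toh-yama \cite{Toh19} showed that every higher Nash
blowup of the $A_3$-surface is singular. This leaves open the following
form of the question, in which any finite number of steps is allowed.

\begin{problem}\label{prob:main}
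Given a variety $X$ and an integer $n_0$, can $X$ be made smooth by a
finite sequence of normalizations and Nash blowups of orders at least
$n_0$? In particular, if $n\gg0$, does the iteration of $\Nash_n$, or of
$\NNash_n$, resolve $X$?
\end{problem}

Previous work on iteration concerns order one. Iterating $\NNash_1$
resolves rational double points, by Gonz\'alez-Sprinberg \cite{GS82},
and all complex surfaces, by Spivakovsky \cite{Spi90}. Castillo, Duarte,
Leyton-\'Alvarez and Liendo proved that iterating $\NNash_1$ fails in
dimension at least four \cite{CDLL26} and that iterating $\Nash_1$ fails
in dimension at least three \cite{CDLL26,CDLL25}; a further example is
in \cite{LPR26}. Their method, which we also follow, is to find a toric
variety that returns as a chart of its own blowups. Their results do not
apply to Problem \ref{prob:main}, because $\Nash_n$ is not an iterate of
$\Nash_1$. For higher orders, the blowups of a toric variety have been
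described by Gr\"obner fans \cite{Dua14} and by higher Jacobian matrices
\cite{CDG21}. We are not aware of an earlier example in characteristic
zero for which the iteration of $\Nash_n$ or $\NNash_n$ has been shown
to fail for some $n\ge2$.

We answer Problem \ref{prob:main} in the negative, already for toric
surfaces. Let $A_{m-1}$ denote the surface $\{x_1x_2=x_3^m\}$.

\begin{thm}[Theorems \ref{thm:A6} and \ref{thm:Y}]\label{thm:intro}
\leavevmode
\begin{enumerate}
\item For every $n\ge8$, the surface $\NNash_n(A_6)$ has an open subset
isomorphic to $A_6$. For $n=6,7$, the same holds with $A_4$ in place of
$A_6$.
\item Let
$Y=\Spec\kk[x_1,\,x_2,\,x_1^{-1}x_2^8,\,x_1^{-2}x_2^9]$, and let
$\widetilde Y$ be its normalization, a cyclic quotient singularity of
order nine. For every $n\ge857$, both $\Nash_n(Y)$ and
$\Nash_n(\widetilde Y)$ have an open subset isomorphic to $Y$.
\end{enumerate}
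\end{thm}

Since $A_6$ and $Y$ do not depend on $n$, the order may change from one
step to the next.

\begin{cor}[Corollary \ref{cor:main}]
In every dimension $d\ge2$ there is a normal affine toric variety which
is not resolved by any finite sequence of normalizations and Nash
blowups of orders at least $857$. Moreover, for every $n\ge6$, the
iteration of $\NNash_n$ fails to resolve singularities in every
dimension $d\ge2$.
\end{cor}

By Spivakovsky's theorem, some lower bound on the orders is necessary in
dimension two. The failure is not confined to a few examples: for
$n\gg0$, the iteration of $\NNash_n$ fails on every normal affine toric
surface whose minimal resolution contains four consecutive $(-2)$-curves
(Theorem \ref{thm:chains}).

The main difficulty is to control a chart for infinitely many $n$ at
once. Charts of the $n$-th Nash blowup of a toric surface come from sets
of lattice points on which interpolation by polynomials of degree at
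most $n$ is uniquely solvable. We use sets lying on $n+1$ parallel
lines, which we call \emph{staircases}. The monoid of the resulting
chart lies between two explicit monoids (Theorem \ref{thm:sandwich}),
and in our examples these two have the same cone or are equal.

\begin{rem}
Staircases are a special case of a classical construction in
interpolation theory \cite{Rad48}. They were used for $\Nash_n(A_n)$ by
Ch\'avez-Mart\'inez \cite[Section 2]{Cha23}, who found with them certain
rays of the corresponding fan. To iterate, we need entire charts,
including their non-normal structure.
\end{rem}

The same tools apply to a second question. By an \emph{essential
divisor} over a normal surface we mean an exceptional curve of its
minimal resolution.

\begin{problem}\label{prob:ess}
Let $X$ be a normal surface. Does every essential divisor over $X$
appear on $\NNash_n(X)$ for suitable $n$?
\end{problem}

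This is proved in \cite{Cha23} for $X=A_n$ and the blowup of order $n$,
and the corresponding question for F-blowups is studied in \cite{CDY23}.
We give an exact criterion for toric surfaces (Theorem \ref{thm:ess}).
It shows that for a cyclic quotient singularity $X$ of order $m$, the
surface $\NNash_n(X)$ dominates the minimal resolution for all
$n\ge m-1$. In general the answer is negative: the elliptic curve over
$x^2+y^3+z^6=0$ appears for no $n$ (Proposition \ref{prop:elliptic}).

All varieties are defined over an algebraically closed field $\kk$ of
characteristic zero, and $\NN=\{0,1,2,\dots\}$.

Section \ref{sec:prelim} fixes notation and describes charts in terms of
interpolation. Section \ref{sec:stair} bounds the chart of a staircase
from both sides. Section \ref{sec:order} explains how to choose the
staircase, and computes normalized charts. Section \ref{sec:monoid}
computes a chart without normalizing. The results stated above are
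proved in Section \ref{sec:main}, except for the non-toric example,
which is treated in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Higher Nash blowups}

Let $X$ be a variety of dimension $d$ and let $\mathcal I$ be the ideal
of the diagonal in $X\times X$. The sheaf of principal parts
$\cP^n_X=\cO_{X\times X}/\mathcal I^{n+1}$ is an $\cO_X$-module through
the first projection. It is generated by the classes $\jet(f)$ of
$1\otimes f$ for $f\in\cO_X$, and it is locally free of rank
$\binom{n+d}{d}$ on the smooth locus. By \cite[Section 1]{Yas07},
$\Nash_n(X)$ is the closure of the smooth locus in the Grassmannian of
locally free quotients of $\cP^n_X$ of this rank. In particular,
$\Nash_n$ commutes with restriction to open subsets.

\subsection{Toric surfaces}

An \emph{affine monoid} in $\ZZ^d$ is a finitely generated submonoid
$\Gamma$ which generates $\ZZ^d$ as a group. We put
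$X_\Gamma=\Spec\kk[\Gamma]$ and write $\chi^e$ for the monomial with
exponent $e$. The normalization of $X_\Gamma$ is given by the lattice
points of the cone spanned by $\Gamma$.

On $M=\ZZ^2$ we use coordinates $(x,h)$, and we call $h$ the
\emph{height}. A \emph{column} is a line on which $x$ is constant. We
put
\[
z=(0,1),\qquad w_r=rx+h\quad(r\in\RR),
\]
and call $w_r(e)$ the \emph{weight} of $e$. Note that $w_r(z)=1$. For
rational numbers $p<q$, let $X[p,q]$ be the normal toric surface with
monoid
\[
\Gamma[p,q]=\{e\in M\mid w_p(e)\ge0,\ w_q(e)\ge0\}.
\]
If $(e,v)$ is a basis of $M$ and $m\ge2$, then the lattice points of the
cone spanned by $e$ and $mv-e$ are generated by $e$, $v$ and $mv-e$, so
they define $A_{m-1}$. For instance, $X[0,m]\cong A_{m-1}$.

Let $X$ be the normal affine toric surface of a two-dimensional strongly
convex cone $\sigma$ in the dual space of $M\otimes\RR$. We recall the
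following from \cite[Chapter 10]{CLS11}. The surface $X$ is a cyclic
quotient singularity of order $|\det(s,t)|$, where $s,t$ are the
primitive generators of the edges of $\sigma^\vee$. The rays of its
minimal resolution are spanned by the successive lattice points
$u_0,\dots,u_{k+1}$ on the compact edges of the convex hull of the
nonzero lattice points of $\sigma$. Two successive points form a lattice
basis, and $u_{i-1}+u_{i+1}=-(E_i^2)\,u_i$ for the exceptional curves
$E_1,\dots,E_k$.

\begin{lem}\label{lem:level one}
\leavevmode
\begin{enumerate}
\item For $1\le i\le k$, the interior of $\sigma^\vee$ contains a
lattice point on which $u_i$ takes the value one.
\item If four consecutive curves $E_i$ have self-intersection $-2$, then
$X\cong X[p,q]$ with $p\le0$ and $q\ge5$.
\end{enumerate}
\end{lem}

\begin{proof}
Take the element of $M$ on which $u_i$ and $u_{i+1}$ both take the value
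one. By convexity, every nonzero lattice point of $\sigma$ takes a value
at least one on it. This proves (1). In case (2), six successive points
$u_i$ are equally spaced on a line, and we can choose coordinates in
which they are $w_0,\dots,w_5$. The element just considered is then $z$.
Hence all nonzero elements of $\sigma$ are positive on $z$, and $\sigma$
is spanned by some $w_p$ and $w_q$ with $p\le 0$ and $q\ge5$.
\end{proof}

\subsection{Charts and interpolation}

Let $\Pol_n$ be the space of polynomial functions $\ZZ^d\to\kk$ of
degree at most $n$. A subset $B\subset\ZZ^d$ is \emph{$n$-poised} if the
restriction map $\Pol_n\to\kk^B$ is bijective. In this case, for
$b\in B$, the \emph{Lagrange polynomial} $\ell_b\in\Pol_n$ is the one
equal to $1$ at $b$ and to $0$ on $B\setminus\{b\}$.

The next proposition is a chart-by-chart form of the descriptions in
\cite{Dua14,CDG21}; for $n=1$, see \cite{GT14}.

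\begin{prop}\label{prop:chart}
Let $\Gamma\subset\ZZ^d$ be an affine monoid and let $B\subset\Gamma$ be
$n$-poised. Let $\Gamma_B$ be the monoid generated by $\Gamma$ and
\[
\{e-b\mid e\in\Gamma,\ b\in B,\ \ell_b(e)\ne0\}.
\]
Then $\Gamma_B$ is an affine monoid, and $X_{\Gamma_B}$ is an open
subset of $\Nash_n(X_\Gamma)$.
\end{prop}

\begin{proof}
Let $K$ be the function field, with torus coordinates $x_1,\dots,x_d$.
Write $\jet(x_i)=x_i(1+\xi_i)$. The generic stalk of $\cP^n$ is
$K[\xi_1,\dots,\xi_d]/(\xi_1,\dots,\xi_d)^{n+1}$, and
\[
\jet(\chi^e)=\chi^e\sum_{|\alpha|\le n}\binom e\alpha\xi^\alpha .
\]
The functions $e\mapsto\binom e\alpha$ form a basis of $\Pol_n$. Hence
the $\jet(\chi^b)$, $b\in B$, form a basis of the generic stalk, and
\begin{equation}\label{eq:expansion}
\jet(\chi^e)=\sum_{b\in B}\ell_b(e)\,\chi^{e-b}\,\jet(\chi^b).
\end{equation}
The quotients of $\cP^n$ which are free on the images of the
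$\jet(\chi^b)$ form an affine open subset $U$ of the Grassmannian. Its
coordinate ring is generated over $\kk[\Gamma]$ by the coefficients of
the $\jet(\chi^e)$, $e\in\Gamma$, in this basis. The coordinate ring of
$U\cap\Nash_n(X_\Gamma)$ is the image of that ring in $K$, which is
$\kk[\Gamma_B]$ by \eqref{eq:expansion}.
\end{proof}

\section{Staircases}\label{sec:stair}

In this section and the next, $\Gamma\subset M$ is an affine monoid
which contains $z$ and spans a strongly convex cone. A column which
meets $\Gamma$ meets it in a set of the form $Q+\NN z$. We call these
lowest points $Q$ the \emph{Ap\'ery points} of $\Gamma$.

\begin{defn}
Let $n\ge0$ and let $\bP=(P_0,\dots,P_n)$ be a sequence of distinct
Ap\'ery points. Its \emph{staircase} is
\[
B(\bP)=\{P_i+az\mid i,a\in\NN,\ i+a\le n\}.
\]
The \emph{index} $\iota(Q)$ of an Ap\'ery point $Q$ is $i$ if $Q=P_i$,
and is $n+1$ if $Q$ does not occur in $\bP$. We define $\Gamma^+(\bP)$
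to be the monoid generated by $\Gamma$ and the vectors
\begin{equation}\label{eq:generators}
Q-P_i-(\iota(Q)-i-1)z,
\end{equation}
where $Q$ is an Ap\'ery point and $0\le i<\iota(Q)$. We define
$\Gamma^-(\bP)$ to be the submonoid generated by $\Gamma$ and the
vectors $Q-P_i$ with $\iota(Q)=i+1$.
\end{defn}

\begin{lem}\label{lem:stair}
The set $B=B(\bP)$ is $n$-poised, and
$\Gamma^-(\bP)\subset\Gamma_B\subset\Gamma^+(\bP)$.
\end{lem}

\begin{proof}
Put $c_i=x(P_i)$. Suppose that $F\in\Pol_n$ vanishes on the part of $B$
in the columns of $P_0,\dots,P_{i-1}$. Then $F$ is divisible by
$(x-c_0)\cdots(x-c_{i-1})$. Indeed, once the first $k<i$ factors have
been removed, the quotient has degree at most $n-k$ and has $n-k+1$
zeros in the column of $P_k$. Taking $i=n+1$ and using
$|B|=\dim\Pol_n$, we see that $B$ is $n$-poised.

For the upper bound, let $b=P_i+az\in B$ and
$e=Q+a'z\in\Gamma\setminus B$ satisfy $\ell_b(e)\ne0$, where $Q$ is an
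Ap\'ery point. The divisibility above, applied to $\ell_b$, gives
$\iota(Q)\ge i$. Since $a\le n-i$ and $a'\ge n+1-\iota(Q)$, we have
\[
a'-a\ge-(\iota(Q)-i-1).
\]
If $\iota(Q)=i$, then $e-b\in\NN z$. Otherwise $e-b$ is the sum of
\eqref{eq:generators} and an element of $\NN z$. Points $e\in B$
contribute only the zero vector.

For the lower bound, let $\iota(Q)=i+1$, and put $b=P_i+(n-i)z$ and
$e=Q+(n-i)z$. The set $(B\setminus\{b\})\cup\{e\}$ is again a staircase.
Its sequence is obtained by interchanging $P_i$ and $Q$ if $i<n$, and by
replacing $P_n$ with $Q$ if $i=n$. This set is therefore $n$-poised, so
$\ell_b$ does not vanish on all of it. Thus $\ell_b(e)\ne0$, and
$Q-P_i=e-b\in\Gamma_B$.
\end{proof}

Higher Nash blowups do not commute with products in general, but these
two bounds survive multiplication by a torus. From now on, we fix
$d\ge2$ and put $T=\GG_m^{d-2}$.

\begin{thm}\label{thm:sandwich}
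There is an affine monoid $\Gamma'$ with
$\Gamma^-(\bP)\subset\Gamma'\subset\Gamma^+(\bP)$ such that
$X_{\Gamma'}\times T$ is an open subset of $\Nash_n(X_\Gamma\times T)$.
\end{thm}

\begin{proof}
For $0\le l\le n$, let $B_l$ be the staircase of $(P_0,\dots,P_l)$, with
Lagrange polynomials $\ell^{(l)}_b$. The index of $Q$ for this shorter
sequence is $\min(\iota(Q),l+1)$. As $z\in\Gamma$, Lemma \ref{lem:stair}
gives
\[
\Gamma_{B_l}\subset\Gamma^+(P_0,\dots,P_l)\subset\Gamma^+(\bP).
\]
Consider the subset
\[
C=\{(b,u)\mid u\in\NN^{d-2},\ |u|\le n,\ b\in B_{n-|u|}\}
\]
of $\Gamma\times\ZZ^{d-2}$, which has $\binom{n+d}{d}$ elements. Let $F$
be a polynomial of degree at most $n$ on $M\times\ZZ^{d-2}$, and let
$\Delta^u$ denote iterated forward differences in the last $d-2$
variables. Newton's formula, followed by interpolation on $B_{n-|u|}$,
gives
\[
F(e,U)=\sum_{|u|\le n}\binom Uu\sum_{b\in B_{n-|u|}}
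\ell^{(n-|u|)}_b(e)\,(\Delta^uF)(b,0).
\]
Since $B_0\subset\dots\subset B_n$, the right side involves only values
of $F$ on $C$. So $C$ is $n$-poised. The formula also shows that the
Lagrange polynomial of $(b,u)\in C$, evaluated at $(e,U)$, is a linear
combination of the numbers $\ell^{(l)}_b(e)$ with $b\in B_l$. It equals
$\ell^{(n)}_b(e)$ when $u=U=0$. Hence
$(\Gamma\times\ZZ^{d-2})_C=\Gamma'\times\ZZ^{d-2}$, where
\[
\Gamma_{B_n}\subset\Gamma'\subset\Gamma_{B_0}+\dots+\Gamma_{B_n}.
\]
Now apply Proposition \ref{prop:chart} and Lemma \ref{lem:stair}.
\end{proof}

\section{Ordering Ap\'ery points by weight}\label{sec:order}

We will take $\bP$ to consist of the $n+1$ lightest Ap\'ery points.
Assume that $z$ lies in the interior of the cone of $\Gamma$. Fix an
enumeration $R_0=0,R_1,R_2,\dots$ of the Ap\'ery points with $x\ge0$ and
an enumeration $L_1,L_2,\dots$ of those with $x<0$. The \emph{spread} of
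a finite set of points is the difference between its largest and
smallest weights.

\begin{defn}
Let $\eta\ge0$. An interval $J\subset\RR$ is \emph{admissible with
margin $\eta$} if the following hold for the weight $w_r$, for every
$r\in J$.
\begin{enumerate}
\item Weights increase strictly along $(R_a)$ and along $(L_b)$, and
$w_r(L_1)>0$.
\item For every $k\ge1$, any $k+2$ distinct Ap\'ery points have spread
at least $k+\eta$.
\end{enumerate}
A number $r$ is an \emph{$n$-tie} if $w_r(R_a)=w_r(L_b)$ for some
$a,b\ge1$ with $a+b\le n+1$.
\end{defn}

\begin{lem}\label{lem:merge}
Let $J$ be admissible with margin $\eta$, and let $I\subset J$ be a
nonempty open interval containing no $n$-tie. There is a sequence
$\bP=(P_0,\dots,P_n)$ with the following properties.
\begin{enumerate}
\item For $r$ in the closure of $I$, the function $w_r$ is nonnegative
on $\Gamma^+(\bP)$. It is at least $\eta$ on every vector
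\eqref{eq:generators} with $\iota(Q)\ge i+2$.
\item Let $r\in I$, $a,b\ge1$ and $a+b\le n+1$. If $e=\pm(R_a-L_b)$
satisfies $0<w_r(e)<1$, then $e\in\Gamma^-(\bP)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $r\in I$, merge the two sequences in order of increasing weight, and
let $\bP$ consist of the first $n+1$ terms. We have $P_0=0$. After
$R_0,\dots,R_{a-1}$ and $L_1,\dots,L_{b-1}$ have been listed, the next
term $P_{a+b-1}$ is the lighter of $R_a$ and $L_b$. For $a+b-1\le n$,
this comparison is strict and has the same outcome throughout $I$. So
$\bP$ does not depend on $r$.

(1) Let $r\in I$. Ap\'ery points have nonnegative weight, so $w_r\ge0$
on $\Gamma$. For a vector \eqref{eq:generators}, put $k=\iota(Q)-i-1$.
The $k+2$ points $P_i,\dots,P_{\iota(Q)-1},Q$ have spread $w_r(Q-P_i)$.
This is nonnegative, and it is at least $k+\eta$ if $k\ge1$. The
resulting inequalities extend to the closure of $I$ by continuity.

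(2) Three Ap\'ery points have spread at least one. Hence every other
Ap\'ery point is either lighter than both $R_a$ and $L_b$ or heavier
than both. The lighter ones are $R_0,\dots,R_{a-1},L_1,\dots,L_{b-1}$.
Thus the lighter of $R_a,L_b$ is $P_{a+b-1}$, and the heavier has index
$a+b$.
\end{proof}

For $\Gamma=\Gamma[p,q]$, we enumerate the Ap\'ery points as
\begin{equation}\label{eq:RL}
R_a=(a,-\lfloor ap\rfloor),\qquad L_b=(-b,\lceil bq\rceil).
\end{equation}
The $n$-ties are then the numbers
\begin{equation}\label{eq:ties}
\frac{\lfloor ap\rfloor+\lceil bq\rceil}{a+b}
\qquad(a,b\ge1,\ a+b\le n+1).
\end{equation}
For an integer $m\ge5$, let $J_m$ be the nonempty open interval
$\{r\mid r(m-r)>m\}$.

\begin{prop}\label{prop:normal}
Suppose that $p\le0$ and $q\ge m\ge5$. If $r_-<r_+$ are consecutive
$n$-ties and both lie in $J_m$, then $X[r_-,r_+]\times T$ is an open
subset of $\NNash_n(X[p,q]\times T)$.
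\end{prop}

\begin{proof}
Let $r\in J_m$. Along $R_0,R_1,\dots$ the weight increases by at least
$r$ at each step, and along $0,L_1,L_2,\dots$ it increases by at least
$m-r$. If $k+2$ Ap\'ery points have spread $D$, it follows that
\[
k\le\frac Dr+\frac D{m-r}=\frac{m}{r(m-r)}\,D\le D.
\]
So $J_m$ is admissible with margin zero. Apply Lemma \ref{lem:merge} to
$I=(r_-,r_+)$. Part (1) gives $\Gamma^+(\bP)\subset\Gamma[r_-,r_+]$.

At $r_+$, some vector $R_a-L_b$ with $a+b\le n+1$ has weight zero. For
$r\in I$ close to $r_+$, its weight is nonzero and has absolute value
less than one. By part (2), $\Gamma^-(\bP)$ contains a nonzero vector on
which $w_{r_+}$ vanishes. The same holds for $r_-$. Hence every monoid
between $\Gamma^-(\bP)$ and $\Gamma^+(\bP)$ spans the cone of
$\Gamma[r_-,r_+]$. The proposition follows by normalizing the chart in
Theorem \ref{thm:sandwich}.
\end{proof}

\section{A monoid which reproduces itself}\label{sec:monoid}

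Without normalization, we have to make the two bounds in Theorem
\ref{thm:sandwich} equal. For $j\in\{5,8\}$, let $\Gamma_j$ be the
monoid generated by
\[
z=(0,1),\qquad s=(1,0),\qquad t=(-2,9),\qquad y=(-1,j).
\]
Put $\lambda=9x+2h$.

\begin{lem}\label{lem:Gamma j}
We have
\[
\Gamma_j=\{e\in M\mid h(e)\ge0,\ \lambda(e)\in2\NN+(2j-9)\NN\}.
\]
The Ap\'ery points are $as$ $(a\ge0)$, $bt$ $(b\ge1)$ and $y+bt$
$(b\ge0)$. In particular, $\Gamma_5=\Gamma[0,9/2]$ is the saturation of
$\Gamma_8$, and $\Gamma_8$ contains every $e\in M$ with $h(e)\ge0$ and
$\lambda(e)\ge6$.
\end{lem}

\begin{proof}
The right side is a monoid containing the four generators. Its lowest
points in the columns $x=a\ge0$, $x=-2b<0$ and $x=-2b-1<0$ are $as$,
$bt$ and $y+bt$, and these lie in $\Gamma_j$. The last assertion holds
because $2\NN+7\NN$ contains all integers at least six.
\end{proof}

We put $R_a=as$ and fix the following data.
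\[
\begin{array}{c|c|c|c|c|l}
j&\nu&v&z_0&r^*&L_1,L_2,L_3,L_4,\dots\\ \hline
5&7&(-7,18)&(2,-5)&18/7&y,\ t,\ y+t,\ 2t,\dots\\
8&10&(-10,27)&(3,-8)&27/10&t,\ y,\ 2t,\ y+t,\dots
\end{array}
\]
Here $L_{b+2}=L_b+t$. In both cases $(z_0,v)$ is a basis of $M$, and
\begin{equation}\label{eq:data}
w_{r^*}(v)=0,\qquad w_{r^*}(z_0)=\frac1\nu,\qquad
b-1\le-x(L_b)\le b+1.
\end{equation}

\begin{lem}\label{lem:margin}
The interval $J=[r^*-0.01,\,r^*]$ is admissible with margin $0.1$.
Moreover, $w_r(L_1)>1$ for $r\in J$.
\end{lem}

\begin{proof}
Let $r\in J$. The weight increments along $(R_a)$ equal $r\ge2.55$.
Along $(L_b)$ they are alternately $4-r$ and $5-r$ if $j=5$, and
alternately $r-1$ and $10-3r$ if $j=8$. Each of these is at least $1.4$,
and two consecutive ones add up to $9-2r\ge3.6$. So $l$ consecutive
increments along $(L_b)$ add up to at least $1.8\,l-0.4$. Also
$w_r(L_1)$ is $5-r$ or $9-2r$, which exceeds one.

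If $k+2$ Ap\'ery points have spread $D$, we obtain
\[
k\le\left\lfloor\frac D{2.55}\right\rfloor
+\left\lfloor\frac{D+0.4}{1.8}\right\rfloor .
\]
The right side first reaches the values $1,\dots,6$ at
\[
D=1.4,\quad2.55,\quad3.2,\quad5,\quad5.1,\quad6.8.
\]
This gives $D\ge k+0.1$ for $1\le k\le5$. For $k\ge6$, we have $D\ge6.8$
and $k\le0.948\,D+0.223$, so $D-k\ge0.052\cdot6.8-0.223>0.1$.
\end{proof}

\begin{prop}\label{prop:reproduce}
Let $\Gamma=\Gamma_j$ with $j\in\{5,8\}$, and let $n\ge857$. There are a
sequence $\bP=(P_0,\dots,P_n)$ and an automorphism $\varphi$ of $M$ such
that
\[
\Gamma^-(\bP)=\Gamma^+(\bP)=\varphi(\Gamma_8).
\]
\end{prop}

\begin{proof}
\emph{Step 1: the new generators.}
Let $\rho$ be the largest integer with $\rho\equiv x(z_0)\pmod\nu$ and
$9\rho+2\nu\le n$. The integer $93$ satisfies these conditions for both
values of $j$, so $\rho\ge93\ge9\nu+2$. By maximality,
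$n\le9\rho+11\nu-1$. Hence
\begin{equation}\label{eq:window}
9\rho+2\nu\le n\le10\rho+2\nu-3.
\end{equation}
Let $z'$ be the point of $z_0+\ZZ v$ with $x(z')=\rho$, and put
\[
s'=9z'-v,\qquad t'=2v-9z',\qquad y'=v-z'.
\]
Their $x$-coordinates are $9\rho+\nu$, $-(9\rho+2\nu)$ and
$-(\rho+\nu)$. Since $(z',s')$ is a basis of $M$, there is an
automorphism $\varphi$ with $\varphi(z)=z'$ and $\varphi(s)=s'$. It
sends $(-2,9)$ to $t'$ and $(-1,8)$ to $y'$. So $\varphi(\Gamma_8)$ is
generated by $z',s',t',y'$.

Let $\Lambda=\{e\in M\mid h(e)\equiv0\bmod9\}$. The vectors $s',t'$ lie
in $\Lambda$ and have determinant $\pm9$, so they form a basis of
$\Lambda$. Modulo $9$, we have $h(z')\equiv-j$ and $h(y')\equiv j$.
Moreover,
\begin{equation}\label{eq:box}
z'=\tfrac29s'+\tfrac19t',\qquad y'=\tfrac79s'+\tfrac89t'.
\end{equation}

\emph{Step 2: an interval without ties.}
For $r=r^*-\varepsilon$, formula \eqref{eq:data} gives
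\[
w_r(s')=\frac9\nu-\varepsilon(9\rho+\nu),\qquad
w_r(t')=\varepsilon(9\rho+2\nu)-\frac9\nu,\qquad
w_r(v)=\varepsilon\nu.
\]
Let $I=(r_-,r_+)$ be the interval on which the first two are positive.
It is given by
\[
\frac9{\nu(9\rho+2\nu)}<\varepsilon<\frac9{\nu(9\rho+\nu)}.
\]
Here $\varepsilon\nu<1/\rho$, so $I\subset J$. Since $s'+t'=z'+y'=v$,
it follows from \eqref{eq:box} that all four new generators have weights
strictly between $0$ and $1$ for $r\in I$.

Suppose that $r\in I$ is an $n$-tie, and let $e=R_a-L_b$ be a
corresponding vector of weight zero. By \eqref{eq:data},
\[
0<x(e)\le a+b+1\le n+2.
\]
Write $e=\alpha s'-\beta t'$. As $w_r(e)=0$ and $x(e)>0$, both $\alpha$
and $\beta$ are positive. The height of $e$ is $0$ or $-j$ modulo $9$,
so $e$ lies in $\Lambda$ or in $z'+\Lambda$. In either case,
\eqref{eq:box} shows that $\alpha\ge2/9$ and $\beta\ge8/9$. Therefore,
by \eqref{eq:window},
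\[
x(e)\ge\tfrac29(9\rho+\nu)+\tfrac89(9\rho+2\nu)=10\rho+2\nu\ge n+3.
\]
This is a contradiction. So $I$ contains no $n$-tie, and Lemmas
\ref{lem:merge} and \ref{lem:margin} provide a sequence $\bP$.

\emph{Step 3: $\varphi(\Gamma_8)\subset\Gamma^-(\bP)$.}
Fix $r\in I$, and let $e$ be one of $s',-t',z',-y'$. Then
$1\le x(e)\le n$ and $|w_r(e)|<1$. It follows that $-h(e)$ is positive.
It is also congruent to $0$ or $j$ modulo $9$, so it is the height of
some $L_b$. Thus $e+L_b=(a,0)$ for an integer $a$. As
$ar=w_r(e)+w_r(L_b)>0$, we have $a\ge1$ and $e=R_a-L_b$. By
\eqref{eq:data}, $a+b\le x(e)+1\le n+1$. Lemma \ref{lem:merge}(2) now
shows that $s',t',z',y'\in\Gamma^-(\bP)$.

\emph{Step 4: $\Gamma^+(\bP)\subset\varphi(\Gamma_8)$.}
The monoid $\Gamma^+(\bP)$ is generated by $z,s,t,y$ and the vectors
\eqref{eq:generators}. Let $e$ be one of these. By Lemma
\ref{lem:merge}(1), $w_{r_\pm}(e)\ge0$, so $e$ lies in the cone spanned
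by $s'$ and $t'$.

Suppose first that $e$ is a difference of two Ap\'ery points. This
covers $s,t,y$ and the vectors \eqref{eq:generators} with
$\iota(Q)=i+1$. Then $h(e)$ is $0$ or $\pm j$ modulo $9$, so $e$ is
congruent modulo $\Lambda$ to one of $0,z',y'$. By \eqref{eq:box}, these
three points have coordinates in $[0,1)$ with respect to $s',t'$. Hence
\[
e\in\{0,z',y'\}+\NN s'+\NN t'\subset\varphi(\Gamma_8).
\]

In the remaining cases, $e$ is $z$ or a vector \eqref{eq:generators}
with $\iota(Q)\ge i+2$. Then $w_{r_+}(e)\ge0.1$. The linear functions
$\lambda\circ\varphi^{-1}$ and $(9\rho+2\nu)w_{r_+}$ are equal, because
both send $t'$ to $0$ and $s'$ to $9$. Thus
\[
\lambda(\varphi^{-1}(e))\ge0.1\,(9\rho+2\nu)>6.
\]
Also $h(\varphi^{-1}(e))\ge0$, since $\varphi^{-1}(e)$ lies in the cone
spanned by $s$ and $t$. By Lemma \ref{lem:Gamma j},
$e\in\varphi(\Gamma_8)$.
\end{proof}

\section{Main results}\label{sec:main}

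We first settle Problem \ref{prob:main}, and then turn to essential
divisors. Recall that $T=\GG_m^{d-2}$ with $d\ge2$ arbitrary.

\begin{thm}\label{thm:A6}
Suppose that $m=7$ and $n\ge8$, or that $m=5$ and $n\in\{6,7\}$. Then
$\NNash_n(A_{m-1}\times T)$ has an open subset isomorphic to
$A_{m-1}\times T$.
\end{thm}

\begin{proof}
We choose positive integers $k,u$ with
\[
ku+1\equiv0\pmod m,\qquad u+m\le n+1<2u+m
\]
from the following table, in which $i\in\NN$. Its ranges cover all the
orders in the statement.
\[
\begin{array}{c|c|c|c}
m&k&u&\text{range of }n\\ \hline
5&2&2&6\le n\le7\\
7&3&2&8\le n\le9\\
7&2&3&9\le n\le11\\
7&4&5&11\le n\le15\\
7&3&9+7i&15+7i\le n\le23+14i
\end{array}
\]
Put $f=(ku+1)/m$ and
\[
r_-=k+\frac1{u+m}=m\,\frac{f+k}{u+m},\qquad
r_+=k+\frac1u=m\,\frac fu .
\]
Both lie in $[2,m-2]\subset J_m$. By \eqref{eq:ties}, the $n$-ties of
$A_{m-1}=X[0,m]$ are $m$ times the fractions in $(0,1)$ with denominator
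at most $n+1$. Since $f(u+m)-(f+k)u=1$, every fraction strictly between
$(f+k)/(u+m)$ and $f/u$ has denominator at least $2u+m$. So $r_-$ and
$r_+$ are consecutive $n$-ties, and Proposition \ref{prop:normal}
applies.

Put $v=(1,-k)$ and $e=(-u,ku+1)$. These vectors form a basis of $M$, and
the cone of $\Gamma[r_-,r_+]$ is spanned by $e$ and $mv-e$. Hence
$X[r_-,r_+]\cong A_{m-1}$.
\end{proof}

Let $Y=X_{\Gamma_8}$, the surface of Theorem \ref{thm:intro}(2). Its
normalization is $\widetilde Y=X_{\Gamma_5}$.

\begin{thm}\label{thm:Y}
For every $n\ge857$, both $\Nash_n(Y\times T)$ and
$\Nash_n(\widetilde Y\times T)$ have an open subset isomorphic to
$Y\times T$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:sandwich} to the sequence given by Proposition
\ref{prop:reproduce}.
\end{proof}

\begin{cor}\label{cor:main}
\leavevmode
\begin{enumerate}
\item No finite sequence of normalizations and Nash blowups of orders at
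least $857$ makes $\widetilde Y\times T$ smooth.
\item No finite sequence of normalized Nash blowups of orders at least
$8$ makes $A_6\times T$ smooth. No such sequence with orders in
$\{6,7\}$ makes $A_4\times T$ smooth.
\end{enumerate}
In particular, Problem \ref{prob:main} has a negative answer in every
dimension $d\ge2$.
\end{cor}

\begin{proof}
Normalizations and higher Nash blowups commute with restriction to open
subsets. By Theorem \ref{thm:Y} and induction, every variety obtained in
(1) has an open subset isomorphic to $Y\times T$ or to
$\widetilde Y\times T$. Both are singular. Part (2) follows in the same
way from Theorem \ref{thm:A6}.
\end{proof}

\begin{thm}\label{thm:chains}
Let $X$ be a normal affine toric surface whose minimal resolution
contains four consecutive $(-2)$-curves. There is an integer $n_0$ such
that no finite sequence of normalized Nash blowups of orders at least
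$n_0$ makes $X$ smooth.
\end{thm}

\begin{proof}
By Lemma \ref{lem:level one}, we may assume that $X=X[p,q]$ with $p\le0$
and $q\ge5$. Let $\alpha$ and $\beta$ be the denominators of $p$ and
$q$, and put $\mu=\alpha\beta(q-p)$. We will find an integer $g$ with
$q-p\le g\le\mu$ such that $\NNash_n(X)$ has an open subset isomorphic
to $A_{g-1}$ for all $n\gg0$. Applied to $A_{g-1}=X[0,g]$, this
statement returns the same integer $g$. The theorem then follows as in
Corollary \ref{cor:main}.

Define $R_a$ and $L_b$ by \eqref{eq:RL} for all $a,b\in\ZZ$, and let $S$
be the set of all differences $R_a-L_b$. The lattice
$\Lambda=\ZZ R_\alpha+\ZZ L_\beta$ has index $\mu$ in $M$, and $S$ is a
union of at most $\alpha\beta$ cosets of $\Lambda$. For $r\in J_5$, the
weights of $R_a$ and $L_b$ have the signs of $a$ and $b$. If they are
equal and $a+b>0$, then $a,b\ge1$. So $r\in J_5$ is an $n$-tie if and
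only if $w_r(e)=0$ for some $e\in S$ with $0<x(e)\le n+1$.

Choose a primitive vector $v$ which generates $M/\Lambda$ and satisfies
$x(v)>0$ and $w_{r_0}(v)=0$ for some $r_0\in J_5$. To see that $v$
exists, extend the primitive vector $R_\alpha$ to a basis of $M$, in
which $\Lambda=\ZZ\oplus\mu\ZZ$. Every nonempty open cone contains a
primitive vector whose second coordinate is, up to sign, a prime larger
than $\mu$.

The function $\omega=x(v)\,w_{r_0}$ maps $M$ onto $\ZZ$. Write the
points with $\omega=-1$ as $e_i=e_0+iv$, $i\in\ZZ$. By the choice of
$v$, the set $\{i\mid e_i\in S\}$ is a nonempty union of at most
$\alpha\beta$ residue classes modulo $\mu$. Let $g$ be the largest
difference between two consecutive members. Then $q-p\le g\le\mu$, and
this gap recurs with period $\mu$. For all $n\gg0$, we can therefore
find consecutive members $i$ and $i+g$ with
\[
\frac{n+1}2<x(e_i)<x(e_{i+g})\le n+1.
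\]

A vector $e$ with $x(e)>0$ has weight zero exactly at
\[
r(e)=r_0-\frac{\omega(e)}{x(v)\,x(e)}.
\]
For $n\gg0$, the numbers $r_-=r(e_{i+g})$ and $r_+=r(e_i)$ lie in $J_5$,
and they are $n$-ties. Suppose that $e\in S$ satisfies $0<x(e)\le n+1$
and $r_-<r(e)<r_+$. Then $0<-\omega(e)<x(e)/x(e_i)<2$. Hence
$\omega(e)=-1$ and $e=e_{i'}$ with $i<i'<i+g$, contrary to the choice of
$i$. So $r_\pm$ are consecutive $n$-ties. The cone of $\Gamma[r_-,r_+]$
is spanned by $-e_i$ and $gv+e_i$, and $(-e_i,v)$ is a basis of $M$.
Proposition \ref{prop:normal} thus gives an open subset isomorphic to
$A_{g-1}$.
\end{proof}

We now consider Problem \ref{prob:ess}. Let $X=X_\Gamma$ be a singular
normal affine toric surface and let $E$ be an essential divisor over
$X$. By Lemma \ref{lem:level one}(1), we can choose coordinates in which
$E$ corresponds to the linear function $h$ and $z$ is an interior point
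of the cone of $\Gamma$. Such an interior lattice point of height one is
also what makes a divisor appear on the normalized limit F-blowup in the
main theorem of \cite{CDY23}. As in that paper, we detect $E$ by a
lattice vector joining two points of the same height. List the Ap\'ery
points $P_0,P_1,\dots$ so that their heights $l_i=h(P_i)$ satisfy
$l_0\le l_1\le\cdots$.

\begin{thm}\label{thm:ess}
The divisor $E$ appears on $\NNash_n(X)$ if and only if $l_i=l_{i+1}$
for some $i\le n$. If $X$ is a cyclic quotient singularity of order $m$,
then $\NNash_n(X)$ dominates the minimal resolution of $X$ for every
$n\ge m-1$.
\end{thm}

\begin{proof}
Let $B$ be the staircase of $\bP=(P_0,\dots,P_n)$. We first show that
$h\ge0$ on $\Gamma_B$. For $b=P_i+az\in B$, put
\[
F_b=\prod_{k=0}^{i-1}\bigl(x-x(P_k)\bigr)\cdot
\prod_{k=0}^{a-1}(h-l_i-k)\in\Pol_n.
\]
Then $F_b(b)\ne0$, and $F_b$ vanishes at the points of $B$ which precede
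$b$ in the lexicographic order of the pairs $(i,a)$. So the $F_b$ are
linearly independent. Moreover, $F_b$ vanishes at every point of
$\Gamma$ of height less than $h(b)$. Indeed, such a point either lies in
the column of some $P_k$ with $k<i$, or has height in $[l_i,l_i+a-1]$.

Fix an integer $c$. By counting dimensions, the $F_b$ with $h(b)\ge c$
span the space of polynomials in $\Pol_n$ which vanish on
$B\cap\{h<c\}$. All these polynomials therefore vanish on
$\Gamma\cap\{h<c\}$. Applying this to $\ell_b$ with $c=h(b)$, we see
that $\ell_b(e)\ne0$ implies $h(e)\ge h(b)$ for $e\in\Gamma$.

Thus $h$ lies in the dual cone $\tau$ of $\Gamma_B$, which belongs to
the fan of $\NNash_n(X)$. If $l_i=l_{i+1}$ with $i\le n$, then $h$
vanishes on the nonzero vector $P_{i+1}-P_i$, which lies in $\Gamma_B$
by Lemma \ref{lem:stair}. So $h$ spans a face of $\tau$, and $E$
appears. If $l_0<\dots<l_{n+1}$, then every vector \eqref{eq:generators}
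has height at least one. In this case $h$ is positive on
$\Gamma_B\setminus\{0\}$, so it is an interior point of the
two-dimensional cone $\tau$, and $E$ does not appear.

Finally, let $s,t$ be the primitive generators of the edges of the cone
of $\Gamma$, and put $c=h(s)h(t)$. The points $h(t)s$ and $h(s)t$ are
Ap\'ery points of height $c$. They lie on opposite sides of the column
$x=0$, and their $x$-coordinates differ by $|\det(s,t)|=m$. Hence
exactly $m+1$ columns meet $\Gamma\cap\{h\le c\}$, and $l_{m-1}=l_m=c$.
For $n\ge m-1$, the fan of $\NNash_n(X)$ therefore contains all rays of
the minimal resolution, and so refines its fan.
\end{proof}

\begin{example}
Let $X=A_{m-1}=X[0,m]$, and let $E_k$ be the divisor of $w_k$, where
$1\le k\le m-1$. The nonzero Ap\'ery points have weights $ak$ and
$b(m-k)$ with $a,b\ge1$. The first coincidence occurs at
$a+b=m/\gcd(k,m)$. So $E_k$ appears on $\NNash_n(X)$ if and only if
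$n+1\ge m/\gcd(k,m)$. The case $n=m-1$ is the main theorem of
\cite{Cha23}, and the case $k=1$ shows that the bound $m-1$ in Theorem
\ref{thm:ess} is sharp.
\end{example}

\begin{rem}
We do not claim that the bounds in Corollary \ref{cor:main} are optimal.
Our results do not decide whether the iteration of $\NNash_n$ resolves
all surfaces for $2\le n\le5$, and they do not cover the iteration of
$\Nash_n$ for $n<857$. They also leave open whether every variety of
dimension at least three is resolved by some sequence of normalizations
and Nash blowups in which small and large orders may be mixed.
\end{rem}

\appendix

\section{An essential divisor which never appears}

Let $R=\kk[x,y,z]/(x^2+y^3+z^6)$, graded by $\deg x=3$, $\deg y=2$ and
$\deg z=1$. In this appendix, $x,y,z$ denote these functions. The
surface $X=\Spec R$ has a simple elliptic singularity. Its minimal
resolution has a single exceptional curve $E$, of genus one. The order
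along $E$ of a nonzero homogeneous element of the function field $K$ is
its degree.

\begin{prop}\label{prop:elliptic}
For every $n\ge1$, the center of $E$ on $\NNash_n(X)$ is a point.
\end{prop}

\begin{proof}
The monomials $y^a$ and $xy^a$ form a basis of $R$ over $\kk[z]$. Listed
by degree as $f_0,f_1,\dots$, they have the distinct degrees
$0,2,3,4,\dots$. Hence
\begin{equation}\label{eq:degrees}
\deg f_k-\deg f_i\ge k-i\qquad(k\ge i).
\end{equation}

Put $\zeta=\jet(z)-z$ and $\eta=\jet(y)-y$. The generic stalk of
$\cP^n_X$ is $V=K[\zeta,\eta]/(\zeta,\eta)^{n+1}$, and $\jet(f_i)$ is
the class of the Taylor series $\hat f_i\in K[[\zeta,\eta]]$ of $f_i$.
Let $\partial$ be the derivation of $K$ over $\kk(z)$ with
$\partial y=1$. Its field of constants is $\kk(z)$, because
$x^2+y^3+z^6$ is irreducible over the algebraic closure of $\kk(z)$. So
the Wronskian of $f_0,\dots,f_i$ with respect to $\partial$ is nonzero
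for every $i$. Expand the $\hat f_i$ in powers of $\eta$. The leading
principal minors of the coefficient matrix are then units of
$K[[\zeta]]$. Gaussian elimination gives elements
\[
g_i\in\hat f_i+\sum_{k<i}K[[\zeta]]\,\hat f_k
\]
such that $g_i$ is $\eta^i$ times a unit.

The classes of $\zeta^ag_i$ with $a+i\le n$ form a basis of $V$, and
$\zeta^{n+1-i}g_i=0$ in $V$. For $i\le n$, let $V_i$ be the
$K[\zeta]$-submodule generated by $\jet(f_0),\dots,\jet(f_i)$, and put
$V_{-1}=0$. It follows that $V_n=V$, and that $V_i/V_{i-1}$ has the
basis $\jet(z^af_i)=(z+\zeta)^a\jet(f_i)$, $0\le a\le n-i$. Thus the
$\jet(z^af_i)$ with $a+i\le n$ form a basis of $V$, and the expansion of
$\jet(z^{a'}f_k)$ in this basis involves only terms with $i\le k$.

As in Proposition \ref{prop:chart}, the coefficients of these expansions
for $a'+k>n$ generate over $R$ the coordinate ring of an open subset of
$\Nash_n(X)$. By uniqueness of the expansion, the coefficient of
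$\jet(z^af_i)$ is homogeneous. If it is nonzero, \eqref{eq:degrees}
shows that its degree is
\[
a'-a+\deg f_k-\deg f_i\ge(a'+k)-(a+i)\ge1.
\]
This coordinate ring is therefore generated over $\kk$ by functions of
positive order along $E$. The center of $E$ on $\Nash_n(X)$ is a closed
point, and hence so is its center on the normalization.
\end{proof}

\begin{thebibliography}{CDLL26}

\bibitem[CDLL25]{CDLL25}
F.~Castillo, D.~Duarte, M.~Leyton-\'Alvarez and A.~Liendo,
\emph{Non-normalized Nash blowup fails to resolve singularities in
dimension three}, arXiv:2511.01772.

\bibitem[CDLL26]{CDLL26}
F.~Castillo, D.~Duarte, M.~Leyton-\'Alvarez and A.~Liendo,
\emph{Nash blowup fails to resolve singularities in dimensions four and
higher}, Ann. of Math. (2) \textbf{203} (2026), no.~2; arXiv:2409.19767.

\bibitem[Cha23]{Cha23}
E.~Ch\'avez-Mart\'inez,
\emph{Factorization of the normalization of the Nash blowup of order $n$
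of $\mathcal A_n$ by the minimal resolution}, Rev. Mat. Iberoam.
\textbf{39} (2023), 1201--1232.

\bibitem[CDG21]{CDG21}
E.~Ch\'avez-Mart\'inez, D.~Duarte and A.~Giles Flores,
\emph{A higher-order tangent map and a conjecture on the higher Nash
blowup of curves}, Math. Z. \textbf{297} (2021); arXiv:1803.04595.

\bibitem[CDY23]{CDY23}
E.~Ch\'avez-Mart\'inez, D.~Duarte and T.~Yasuda,
\emph{F-blowups and essential divisors for toric varieties},
arXiv:2304.13247.

\bibitem[CLS11]{CLS11}
D.~Cox, J.~Little and H.~Schenck,
\emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math.
Soc., 2011.

\bibitem[Dua14]{Dua14}
D.~Duarte,
\emph{Higher Nash blowup on normal toric varieties}, J. Algebra
\textbf{418} (2014), 110--128.

\bibitem[GT14]{GT14}
P.~D.~Gonz\'alez P\'erez and B.~Teissier,
\emph{Toric geometry and the Semple--Nash modification}, Rev. R. Acad.
Cienc. Exactas F\'is. Nat. Ser. A Mat. \textbf{108} (2014), 1--48.

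\bibitem[GS82]{GS82}
G.~Gonz\'alez-Sprinberg,
\emph{R\'esolution de Nash des points doubles rationnels}, Ann. Inst.
Fourier \textbf{32} (1982), 111--178.

\bibitem[LPR26]{LPR26}
A.~Liendo, A.~J.~Palomino and G.~Rodr\'iguez,
\emph{A one-step counterexample to the normalized Nash blowup
conjecture}, arXiv:2604.07519.

\bibitem[OZ91]{OZ91}
A.~Oneto and E.~Zatini,
\emph{Remarks on Nash blowing-up}, Rend. Sem. Mat. Univ. Politec. Torino
\textbf{49} (1991), 71--82.

\bibitem[Rad48]{Rad48}
J.~Radon,
\emph{Zur mechanischen Kubatur}, Monatsh. Math. \textbf{52} (1948),
286--300.

\bibitem[Spi90]{Spi90}
M.~Spivakovsky,
\emph{Sandwiched singularities and desingularization of surfaces by
normalized Nash transformations}, Ann. of Math. (2) \textbf{131} (1990),
411--491.

\bibitem[Toh19]{Toh19}
R.~Toh-yama,
\emph{Higher Nash blowups of the $A_3$-singularity}, Comm. Algebra
\textbf{47} (2019); arXiv:1804.11050.

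\bibitem[Yas07]{Yas07}
T.~Yasuda,
\emph{Higher Nash blowups}, Compos. Math. \textbf{143} (2007),
1493--1510.

\end{thebibliography}

\end{document}
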